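\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Horizon Bound States, Virasoro Structure and\\ Entropy of Non-Extremal Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar probe is used to count the bound states of an arbitrary non-extremal Killing horizon in four dimensions. All angular modes are kept, the metric is not truncated, and spherical symmetry is not assumed. The Klein-Gordon operator has self-adjoint extensions labelled by a scale $\mu$. Up to a controlled error, their bound state spectrum is that of an operator $D=-\nabla^2+V$ on the horizon, and the number of bound states is $A\mu^2/4\pi+O(\mu)$. For a spherical horizon the many-particle states carry, as $\mu\to\infty$, a unitary Virasoro representation with $c=1$. For every horizon their entropy is $S_0+\gamma\ln S_0+C$ up to $O(\sqrt{\ln S_0}/S_0)$, where $S_0$ is the $c=1$ Cardy entropy and
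$\gamma=-\frac32+\frac{\chi}{6}-\frac1{4\pi}\int(V-\lambda_0)\,dA$.
Here $\chi$ is the Euler characteristic of the horizon and $\lambda_0$ is the lowest eigenvalue of $D$. The coefficient is $-\frac32$ for a homogeneous toroidal horizon and $-\frac76$ for Schwarzschild, and it lies strictly between these values for every rotating Kerr black hole. For Schwarzschild the remainder is exactly of order $1/S_0$.
\end{abstract}

\section{Introduction}

Conformal symmetry near a horizon offers a way to understand black hole entropy without a complete theory of quantum gravity \cite{cft}. State counting in conformal field theory and in quantum geometry adds a term $-\frac32\ln S_0$ to the Bekenstein-Hawking entropy $S_0$ \cite{log}. A particularly economical route to these ideas uses a scalar field as a probe. Its static modes near the horizon are governed by the operator
\begin{equation}\label{H}
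-\frac{d^2}{dx^2}-\frac{1}{4x^2},
\end{equation}
whose self-adjoint extensions, labelled by an angle $z$, have bound states \cite{gsv}. Birmingham, Gupta and Sen related this operator to the Virasoro algebra \cite{bgs}. Gupta and Sen \cite{gs} and Gupta \cite{gupta} then interpreted the bound states as excitations of a Schwarzschild black hole of mass $M$. They obtained $S=S_0-\frac32\ln S_0+C$ and argued that further corrections are exponentially small.

That argument retains only the s-wave, and it does not count states. The density of states is identified with the square of a wavefunction, the area term is supplied by matching, and the logarithm comes from the Jacobian $dz/dM$. If the same extensions are labelled by $\cot\frac z2$, the same step gives $+\frac12$ in place of $-\frac32$. Moreover, the Virasoro generators act on formal series in $x$ and not on the Hilbert space of the probe.

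The algebraic analysis was later extended to other backgrounds \cite{cgs}, and the inverse square potential was connected with $SL(2,\mathbb R)$ representations and with the brick wall model \cite{cqm}. Govindarajan and Tibrewala \cite{gt} proposed that the number of bound states is proportional to the horizon area. They verified this for flat space with a ball removed, argued for it in the BTZ geometry, and left the Schwarzschild case open. Area laws have also been obtained from a Bose gas postulated on the horizon \cite{ss} and from interior bound states with an angular cutoff \cite{fir}. We know of no count of the states associated with (\ref{H}) that reaches logarithmic accuracy.

In this paper we carry out such a count for every non-extremal Killing horizon, including rotating ones. We keep the physical premise of \cite{gs,gupta}, that the excitations of the black hole are captured quanta of the probe and that their energies are the eigenvalues of the Klein-Gordon operator. We first show that the whole bound state spectrum is that of a Schr\"odinger operator $D=-\nabla^2+V$ on the horizon $\Sigma$, where $V$ is an explicit function of the curvature. This proves the area law for the number of bound states. For spherical horizons it also leads to a unitary $c=1$ Virasoro representation on the many-particle states.

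The main result concerns the number $\Omega$ of many-particle states with excitation energy at most $\mathcal E$. Put $L=A\mathcal E/4\pi$, where $A$ is the horizon area. Let the number of quanta and the dimensionless binding scale $A\mu^2$ both exceed a fixed multiple of $L$. Then, as $L\to\infty$,
\begin{equation}\label{main}
\ln\Omega=S_0+\gamma\ln S_0+C_\Sigma+O\Big(\frac{\sqrt{\ln S_0}}{S_0}\Big),
\qquad S_0=2\pi\sqrt{\frac L6},
\end{equation}
with
\begin{equation}\label{gamma}
\gamma=-\frac32+\frac{\chi}{6}-\frac1{4\pi}\int_\Sigma (V-\lambda_0)\,dA .
\end{equation}
Here $\chi$ is the Euler characteristic of $\Sigma$, $\lambda_0$ is the lowest eigenvalue of $D$, and $C_\Sigma$ is an explicit constant. For Schwarzschild $\gamma=-\frac76$, and this remains true with the coordinate and inner product of \cite{gupta}. The Cardy growth, its central charge and the logarithm are all derived. The factor $\frac14$ in the area law is not, and it still requires one matching condition.

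Two of the methods have mathematical precedents. The reduction of a strong singular interaction to an operator on its support is known for curves in $\mathbb R^3$ \cite{ek} and for Robin boundaries \cite{pp}. Asymptotic formulas for partitions into real parts go back to Ingham \cite{ingham}, and Tate \cite{tate} studied the Bose gas of a first order elliptic operator. We need a spectral estimate that is uniform over all bound states and a counting formula with a remainder, and we prove both.

The paper is organized as follows. Section 2 puts the near-horizon dynamics in a form valid for any horizon, and Section 3 constructs the self-adjoint extensions. Section 4 determines the bound states and their scaling. The Virasoro representation appears in Section 5, and Eqn. (\ref{main}) is proved in Section 6. Section 7 treats the Schwarzschild and Kerr black holes, and Section 8 concludes.

\section{Geometric Formulation of the Near-Horizon Dynamics}

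Consider a smooth four-dimensional spacetime with a bifurcate Killing horizon. Its generator $\xi$ vanishes on a closed connected spacelike surface $\Sigma$ and acts as a boost on the normal planes. Let $h$ be the metric of $\Sigma$ and $K$ its Gauss curvature. We normalize $\xi$ to unit surface gravity and choose the unit of length so that $A=4\pi$. In these units all Schwarzschild black holes have the same geometry, and so do all Kerr black holes with a given $a/M$. The letters $c$ and $C$ in estimates denote positive constants that depend only on the rescaled geometry and on the function $U$ below.

The probe is governed by $P=-\Box+U$, where $U$ is a smooth $\xi$-invariant function, bounded below. The massless minimally coupled field has $U=0$. We consider all modes invariant under $\xi$. These are the time-independent modes of a static black hole and the corotating modes of a rotating one.

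Take an invariant exterior region in which $N^2=-g(\xi,\xi)$ is positive and which contains all exterior points near $\Sigma$. Let $Y$ be its manifold of orbits, with the quotient metric. For a static black hole the region may be the entire exterior, and for Kerr it lies inside the light surface. On $Y$ we have
\begin{equation}
P=-N^{-1}\nabla^i N\nabla_i+U ,
\end{equation}
which is symmetric with respect to the covariant measure $dm=N\,d{\rm vol}_Y$.

Let $\rho$ be the proper distance from $\Sigma$ along normal geodesics, and let $y\in\Sigma$ be the foot point. The boosts act transitively on the outward unit normals at $y$. By the Gauss lemma, the metric and measure of $Y$ in a collar $0<\rho<b_0$ are therefore
\begin{equation}
d\rho^2+h_\rho,\qquad dm=w(\rho,y)\,\rho\,d\rho\,dA .
\end{equation}
The function $w$ and the components of $h_\rho^{-1}$ are smooth boost-invariant functions near $\Sigma$. Their Taylor series consequently contain only even powers of $\rho$, so that
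\begin{equation}
h_\rho=h+O(\rho^2),\qquad w=1+q(y)\rho^2+O(\rho^4).
\end{equation}

The coefficient $q$ follows from the Jacobi equation. Let $n$ be the unit normal along which we move, and $K_\perp$ the sectional curvature of the normal plane. Let $\Pi$ be the sum of the sectional curvatures of the planes spanned by $n$ and each of two orthonormal tangent vectors. As the zero set of a Killing field, $\Sigma$ is totally geodesic. The two tangential Jacobi fields thus contribute $1-\frac12\Pi\rho^2$ to $w$, and the boost field contributes $1-\frac16K_\perp\rho^2$. The Gauss equation and boost invariance give $R=2K+2K_\perp+4\Pi$ and $R_{nn}=K_\perp+\Pi$. Hence
\begin{equation}
q=-\frac{K_\perp+3\Pi}{6}=\frac K3-\frac{R-R_{nn}}{6}.
\end{equation}

Now put $\psi=\sqrt w\,\phi$. For $\phi$ compactly supported in the collar, integration by parts gives
\begin{equation}\label{form}
\ip{\phi}{P\phi}=\int\Big(\int_\Sigma|\partial_\rho\psi|^2dA+d_\rho[\psi]\Big)\rho\,d\rho,
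\qquad
d_\rho[u]=\int_\Sigma\big(|du|^2_{h_\rho}+\mathcal V|u|^2\big)dA,
\end{equation}
where
\[
\mathcal V=U+w^{-1/2}\Big[\rho^{-1}\partial_\rho(\rho\,\partial_\rho\sqrt w)+{\rm div}_h\big(h_\rho^{-1}d\sqrt w\big)\Big]=U|_\Sigma+2q+O(\rho^2).
\]
At $\rho=0$, the form $d_\rho$ belongs to the horizon operator
\begin{equation}\label{D}
D=-\nabla_h^2+V,\qquad V=U|_\Sigma+\frac23K-\frac13(R-R_{nn}).
\end{equation}
We denote its eigenvalues, with multiplicity, by $\lambda_0<\lambda_1\le\lambda_2\le\dots$, and we write
\[
e_j=\lambda_j-\lambda_0,\qquad T=D-\lambda_0+1 .
\]
The form of $T$ controls the $H^1$ norm on $\Sigma$. Thus, for $\rho\le b_0/2$,
\begin{equation}\label{pert}
\big|d_\rho[u]-\ip{u}{Du}\big|\le C_1\rho^2\ip{u}{Tu}.
\end{equation}
Since $V$ is bounded, the Weyl law with remainder \cite{horm} gives
\begin{equation}\label{weyl}
\#\{j\ge1:\ e_j\le x\}=x+O(1+\sqrt x).
\end{equation}

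\section{Near-Horizon Quantization}

The radial part of (\ref{form}) is the operator $-\rho^{-1}\partial_\rho\rho\,\partial_\rho$ on $L^2(\rho\,d\rho)$. Multiplication by $\sqrt\rho$ turns it into (\ref{H}). Its extensions are the point interactions of the plane \cite{aghh}. Apart from the Friedrichs extension, they are the operators $H^{\rm rad}_\mu$, $\mu>0$, defined by the boundary condition
\begin{equation}\label{bc}
f(\rho)={\rm const}\cdot\Big(\ln\frac{\mu\rho}{2}+\gamma_E\Big)+o(1),\qquad\rho\to0,
\end{equation}
where $\gamma_E$ is Euler's constant. Expanding the Hankel functions that define the angle $z$ in \cite{gupta} gives $\ln\mu=\frac\pi4\cot\frac z2$. The regime $z\to0^+$ used there is thus $\mu\to\infty$.

The only square integrable solution of energy $-k^2$, $k>0$, is $K_0(k\rho)$, and it satisfies (\ref{bc}) only for $k=\mu$. The spectrum is therefore $\{-\mu^2\}\cup[0,\infty)$, and the normalized bound state is
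\begin{equation}\label{G}
G(\rho)=\sqrt2\,\mu K_0(\mu\rho),\qquad \int\rho^2G^2\rho\,d\rho=O(\mu^{-2}).
\end{equation}
In particular, only the level $n=0$ of the tower listed in \cite{gupta} is an eigenvalue. A large number of states must come from the angular modes.

The quadratic form of $H^{\rm rad}_\mu$ is
\begin{equation}\label{qmu}
q_\mu[f]=\int_0^\infty\big|(f/G)'\big|^2G^2\rho\,d\rho-\mu^2\|f\|^2 ,
\end{equation}
defined on all $f\in L^2$ for which $f/G$ is locally absolutely continuous and the integral is finite. Indeed, this form is closed, and its operator is a self-adjoint extension that has $G$ as an eigenfunction.

To impose (\ref{bc}) on the full operator, fix $b\le b_0/2$ with $4C_1b^2\le1$. Choose smooth real functions of $\rho$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $\rho\le b/2$ and $\chi_1=0$ outside $\rho<3b/4$. The function $W=\chi_1'^2+\chi_2'^2$ is bounded and obeys $W\le C_2\rho^2$. With $\psi=\chi_1\sqrt w\,\phi$, define
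\begin{equation}\label{Q}
Q_\mu[\phi]=\int_\Sigma q_\mu[\psi(\cdot,y)]\,dA+\int d_\rho[\psi]\,\rho\,d\rho
+Q_{\rm out}[\chi_2\phi]-\int W|\phi|^2dm .
\end{equation}
Here $Q_{\rm out}$ is the closure of the form of $P$ on $C_c^\infty(Y)$, which amounts to a Dirichlet condition at any outer boundary. The domain of $Q_\mu$ consists of those $\phi$ for which every term is defined.

Each term is closed and bounded below, so $Q_\mu$ defines a self-adjoint operator $H_\mu$. Eqn. (\ref{form}) and the identity $\chi_1P\chi_1+\chi_2P\chi_2=P+W$ show that $H_\mu$ extends $P$. Its domain contains the smooth functions supported in $\rho<b/2$ that equal $u(y)K_0(\mu\rho)/\sqrt w$ near $\Sigma$, with $u$ smooth. It thus realizes (\ref{bc}) at every point of the horizon.

\section{Spectrum and Scaling Properties}

Let $E_0\le E_1\le\dots$ be the min-max values of $H_\mu$, with $\mu$ large. We bound them from both sides, uniformly in $j$.

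For the lower bound, decompose $\psi=G(\rho)u(y)+\psi_\perp$, where $\psi_\perp$ is orthogonal to $G$ for each $y$. Then
\begin{equation}\label{norm}
\|\phi\|^2=\|u\|^2+\|\psi_\perp\|^2+\|\chi_2\phi\|^2 .
\end{equation}
Since $H^{\rm rad}_\mu\ge0$ on the complement of $G$, the first term of (\ref{Q}) is at least $-\mu^2\|u\|^2$. Split $W|\phi|^2$ into $W|\chi_1\phi|^2+W|\chi_2\phi|^2$, and put $T_1=C_1T+C_2$ and $\hat\rho=\min(\rho,b)$. By (\ref{pert}), the second term of (\ref{Q}) together with the $\chi_1$ part of the last term is at least
\[
\ip{u}{Du}+\ip{\psi_\perp}{D\psi_\perp}-\ip{\psi}{\hat\rho^2T_1\psi}.
\]
The triangle inequality and (\ref{G}) give
\[
\ip{\psi}{\hat\rho^2T_1\psi}\le C\mu^{-2}\ip{u}{Tu}+2b^2\ip{\psi_\perp}{T_1\psi_\perp}.
\]
Our choice of $b$ ensures that $D-2b^2T_1\ge D-\frac12T-2b^2C_2$, which is bounded below. The terms containing $\chi_2\phi$ are also bounded below. Hence there is a constant $B$, independent of $\mu$, such that
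\begin{equation}\label{lower}
Q_\mu[\phi]\ge\ip{u}{(D-\mu^2-C\mu^{-2}T)u}-B\big(\|\psi_\perp\|^2+\|\chi_2\phi\|^2\big).
\end{equation}
By (\ref{norm}) and the min-max principle,
\begin{equation}\label{low}
E_j\ge\min\big\{\lambda_j-\mu^2-C\mu^{-2}(1+e_j),\ -B\big\}.
\end{equation}

For the upper bound, take $\phi=w^{-1/2}\eta(\rho)G(\rho)u(y)$, where the cutoff $\eta$ equals 1 for $\rho\le b/4$ and vanishes for $\rho\ge b/2$. By (\ref{qmu}),
\[
q_\mu[\eta G]=-\mu^2\|\eta G\|^2+\int\eta'^2G^2\rho\,d\rho .
\]
The last integral and $1-\|\eta G\|^2$ are exponentially small in $\mu$. Let $u$ range over the span of the first $j+1$ eigenfunctions of $D$. Eqns. (\ref{pert}) and (\ref{G}) then give
\begin{equation}\label{up}
E_j\le\lambda_j-\mu^2+C\mu^{-2}(1+e_j).
\end{equation}

It follows from (\ref{low}) that the spectrum below $-B$ consists of finitely many eigenvalues. We call the corresponding states the bound states. Combining the two bounds, we find that every bound state obeys
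\begin{equation}\label{spec}
\big|E_j+\mu^2-\lambda_j\big|\le C\,\frac{1+e_j}{\mu^2}.
\end{equation}
The same bounds show that level $j$ is bound if $\lambda_j\le\mu^2-C$, and is not bound if $\lambda_j\ge\mu^2+C$. Using (\ref{weyl}) and restoring the unit of length, the number of bound states is
\begin{equation}\label{area}
\mathcal N=\frac{A\mu^2}{4\pi}+O(\mu\sqrt A).
\end{equation}
Finally, since $e_1>0$, the excitation energies of the bound states satisfy
\begin{equation}\label{gap}
|E_j-E_0-e_j|\le\delta\,e_j,\qquad\delta=C\mu^{-2}.
\end{equation}

Two remarks are in order.

\noindent 1. Insert a normalized bound state into (\ref{lower}) and use (\ref{spec}). This gives $1-\|u\|^2\le C(1+e_j)/\mu^2$. All states with $e_j\ll\mu^2$ therefore share the scaling profile $K_0(\mu\rho)$, and they occupy a band of proper width $1/\mu$. This extends the band picture of \cite{gupta} to all angular modes.

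\noindent 2. The estimate (\ref{spec}) does not depend on how the exterior is cut off. Only the horizon data (\ref{D}) survive as $\mu\to\infty$.

\section{Virasoro Representation}

Let the background and $U$ be spherically symmetric. Then $V$ is constant and the $e_j$ are the numbers $\ell(\ell+1)$. The argument of Section 4 applies in each sector $(\ell,m)$, so the bound states carry these labels, with at most one state in each sector.

For fixed $\ell$, the integer
\begin{equation}
n=\ell(\ell+1)+m
\end{equation}
runs from $\ell^2$ to $(\ell+1)^2-1$. It thus labels the spherical harmonics by $n=0,1,2,\dots$, without gaps or repetitions. Let $b_n^\dagger$ create a quantum in the mode $n$. A state of $Q$ captured bosons is specified by the occupation numbers of the modes $n\ge1$, the remaining quanta being in the ground state. As $\mu$ and $Q$ tend to infinity, these states fill the Fock space of the oscillators with $n\ge1$.

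Put $\alpha_{-n}=\sqrt n\,b_n^\dagger$ and $\alpha_n=\sqrt n\,b_n$ for $n\ge1$, and $\alpha_0=0$. The oscillator construction \cite{kac} shows that the operators $L_n=\frac12\sum_k:\!\alpha_k\alpha_{n-k}\!:$ obey
\begin{equation}
[L_m,L_n]=(m-n)L_{m+n}+\frac1{12}(m^3-m)\delta_{m+n,0},\qquad L_n^\dagger=L_{-n}.
\end{equation}
Here $L_0=\sum_n n\,b_n^\dagger b_n=\sum_n\big(\ell(\ell+1)+m\big)b_n^\dagger b_n$. Let $\mathbf H$ be the second quantization of $H_\mu$, and $J_z$ the total angular momentum about the axis. Each mode has $\ell(\ell+1)\le2n$. Eqn. (\ref{gap}) therefore gives, on the subspace $L_0\le n$ and for $\mu^2,Q\ge Cn$,
\begin{equation}
\big\|\mathbf H-QE_0+J_z-L_0\big\|\le\frac{Cn}{\mu^2}.
\end{equation}
In the limit, the excitation energy is exactly $L_0-J_z$ in a unitary representation with $c=1$. This is the central charge found formally in \cite{bgs,gupta}, now realized on the physical states. The algebra generates the spectrum. Its generators are not local on the sphere, and we do not claim that they arise from diffeomorphisms.

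\section{Density of States and Entropy}

We return to a general horizon. Let $\Omega(L)$ be the number of ways to distribute $Q$ bosons among the bound states so that $\sum_jn_j(E_j-E_0)\le L$. Being a number of states, it is unaffected by any relabelling of the extensions. We assume
\begin{equation}\label{regime}
\mu^2\ge C_0L,\qquad Q\ge C_0L,
\end{equation}
where $C_0$ is a sufficiently large constant.

Let $\Omega_\infty(L)$ count the sequences $(n_j)_{j\ge1}$ of non-negative integers with $\sum n_je_j\le L$. Such a sequence contains at most $L/e_1\le Q$ quanta, and it uses only levels with $e_j\le L$, all of which are bound. Eqn. (\ref{gap}) then gives
\begin{equation}\label{sandwich}
\Omega_\infty\Big(\frac{L}{1+\delta}\Big)\le\Omega(L)\le\Omega_\infty\Big(\frac{L}{1-\delta}\Big),\qquad\delta=O(1/L).
\end{equation}
A relative change $O(1/L)$ in $L$ changes $S_0=2\pi\sqrt{L/6}$ by $O(1/S_0)$. It is thus enough to prove (\ref{main}) for $\Omega_\infty$. We do so in three steps, using
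\[
Z(s)=\prod_{j\ge1}(1-e^{-se_j})^{-1},\qquad
\theta(t)=\sum_{j\ge1}e^{-te_j},\qquad
\zeta(p)=\sum_{j\ge1}e_j^{-p}.
\]

\noindent (i) {\it The partition function near $s=0$.}

The heat trace has a complete asymptotic expansion in integer powers of $t$, which begins \cite{vass}
\begin{equation}\label{heat}
\theta(t)=\frac1t+a_0+O(t),\qquad
a_0=\frac\chi6-1-\frac1{4\pi}\int_\Sigma(V-\lambda_0)\,dA .
\end{equation}
The term $-1$ accounts for the omitted ground state. The expansion also holds for $|\arg t|\le\pi/3$. To see this, note that $|\theta(t)|\le\theta({\rm Re}\,t)$. The remainders of the expansion of $t\theta(t)$ are therefore bounded near 0 in a slightly wider sector, while on the real axis they vanish to arbitrarily high order. The Phragm\'en-Lindel\"of principle gives the claim.

Put $F(t)=\big(\theta(t)-t^{-1}-a_0e^{-t}\big)/t$. In this sector $F$ is a constant plus $O(|t|)$ near zero, and it is $O(|t|^{-2})$ at infinity. Cauchy's estimate gives $F'=O(\min(1,|t|^{-3}))$ for $|\arg t|\le\pi/4$. Comparing a Riemann sum with its integral and rotating the contour, we find
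\[
s\sum_{k\ge1}F(ks)=\int_0^\infty F(t)\,dt+O(|s|).
\]
The continuation of the Mellin transform to $|{\rm Re}\,p|<1$ is $\zeta(p)=a_0+\Gamma(p)^{-1}\int_0^\infty t^pF(t)\,dt$. Hence $\zeta(0)=a_0$ and $\zeta'(0)=\int_0^\infty F\,dt$. Since $\ln Z(s)=\sum_k\theta(ks)/k$, we obtain
\begin{equation}\label{Z}
\ln Z(s)=\frac{\pi^2}{6s}-a_0\ln s+\zeta'(0)+O(|s|),\qquad|\arg s|\le\frac\pi4 .
\end{equation}

\noindent (ii) {\it Decay away from the real axis.}

Set $\beta=\pi/\sqrt{6L}$, so that $S_0=\pi^2/(3\beta)$, and let $\Xi(\tau)=Z(\beta+i\tau)/Z(\beta)$. Every term in the series for $-\ln|\Xi|$ is non-negative. Keeping only $k=1$ gives
\begin{equation}\label{Xi}
-\ln|\Xi(\tau)|\ge\sum_je^{-\beta e_j}(1-\cos\tau e_j).
\end{equation}
By (\ref{weyl}) there are at least $c/\beta$ levels between $1/(2\beta)$ and $1/\beta$. For $|\tau|\le\beta$ they contribute at least $c\tau^2/\beta^3$ to the sum.

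Next let $\beta\le|\tau|\le\epsilon$, with $\epsilon$ a small constant, and put $X=\min(1/\beta,\epsilon/\tau^2)$. Then $|\tau|X\ge1$ and $|\tau|\sqrt X\le\sqrt\epsilon$. Partial summation with (\ref{weyl}) gives
\[
\sum_{e_j\le X}(1-\cos\tau e_j)=X-\frac{\sin\tau X}{\tau}+O(|\tau|X^{3/2})
\ge\big(1-\sin1-C\sqrt\epsilon\big)X .
\]
Fixing $\epsilon$ small enough, we conclude that
\begin{equation}\label{mid}
-\ln|\Xi(\tau)|\ge c\min(\beta^{-1},\tau^{-2}),\qquad\beta\le|\tau|\le\epsilon .
\end{equation}
Let $\tau_1=c_1/\sqrt{\ln(1/\beta)}$, with $c_1$ small. The two estimates yield
\begin{equation}\label{minor}
|\Xi(\tau)|\le\beta^4\quad{\rm for}\quad\beta\le|\tau|\le\tau_1,
\qquad\int_{-\tau_1}^{\tau_1}|\Xi|\,d\tau=O(\beta^{3/2}).
\end{equation}

For the spherical spectrum we may take $\tau_1=\epsilon$ instead. The second difference of $\tau\ell(\ell+1)$ in $\ell$ is $2\tau$. Among any three consecutive values of $\ell$, one therefore has $\tau\ell(\ell+1)$ at distance at least $|\tau|/2$ from $2\pi\mathbb Z$. Summing over $\ell\le\beta^{-1/2}$ with multiplicity $2\ell+1$, the right side of (\ref{Xi}) is at least $c\tau^2/\beta$. Together with (\ref{mid}), this gives $-\ln|\Xi|\ge c\beta^{-1/2}$ throughout $\beta\le|\tau|\le\epsilon$.

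\noindent (iii) {\it Inversion.}

Let $\mathsf E$ be the random energy $\sum n_je_j$ in the canonical ensemble at inverse temperature $\beta$, so that $\Xi(\tau)=\langle e^{-i\tau\mathsf E}\rangle$. Put $f(x)=e^{-\beta x}$ for $x\ge0$ and $f(x)=0$ otherwise. Then
\begin{equation}\label{tilt}
\Omega_\infty(L)=Z(\beta)e^{\beta L}\,\langle f(L-\mathsf E)\rangle .
\end{equation}
We smooth $f$ in the manner of Esseen. Take an even Schwartz function $\Phi\ge0$ of integral 1, positive on $[-1,1]$, whose Fourier transform $\hat\Phi$ is supported in $[-1,1]$. Put $\Phi_1(x)=\tau_1\Phi(\tau_1x)$. For every $x$, Fourier inversion and (\ref{minor}) give
\[
{\rm Prob}\big(|\mathsf E-x|\le\tau_1^{-1}\big)\le C\tau_1^{-1}\langle\Phi_1(x-\mathsf E)\rangle\le C\beta^{3/2}\tau_1^{-1}.
\]
An interval of length $2|v|$ thus has probability at most $C\beta^{3/2}(|v|+\tau_1^{-1})$. Now $|f(x)-f(x-v)|$ is at most the variation of $f$ on $[x-|v|,x+|v|]$, and the total variation of $f$ is 2. It follows that
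\begin{equation}\label{smooth}
\big\langle|f-f*\Phi_1|(L-\mathsf E)\big\rangle
\le C\beta^{3/2}\int\Phi_1(v)\,(|v|+\tau_1^{-1})\,dv=O(\beta^{3/2}/\tau_1).
\end{equation}

The smoothed average is
\[
\langle(f*\Phi_1)(L-\mathsf E)\rangle=\frac1{2\pi}\int_{-\tau_1}^{\tau_1}\hat\Phi(\tau/\tau_1)\,\frac{e^{i\tau L}\,\Xi(\tau)}{\beta+i\tau}\,d\tau .
\]
By (\ref{minor}), the range $|\tau|\ge\beta$ contributes $O(\beta^3)$. In the remaining range put $\tau=\beta v$. There $\hat\Phi(\tau/\tau_1)=1+O(\beta)$, and (\ref{Z}) reduces the integral to
\[
\frac1{2\pi}\int_{-1}^1\frac{1+O(\beta)}{(1+iv)^{a_0+1}}\exp\Big[-\frac{S_0\,v^2}{2(1+iv)}\Big]dv
=\frac{1+O(1/S_0)}{\sqrt{2\pi S_0}} .
\]
The last equality is Laplace's method, in which the terms odd in $v$ cancel. Relative to this value, the error (\ref{smooth}) is $O(\beta/\tau_1)$.

Inserting these results and (\ref{Z}) into (\ref{tilt}), and using (\ref{sandwich}), we arrive at
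\begin{equation}\label{result}
\ln\Omega=S_0+\Big(a_0-\frac12\Big)\ln S_0+C_\Sigma+O\Big(\frac1{\tau_1S_0}\Big),
\end{equation}
where
\begin{equation}
C_\Sigma=\zeta'(0)-a_0\ln\frac{\pi^2}3-\frac12\ln2\pi .
\end{equation}
In view of (\ref{heat}), this proves Eqns. (\ref{main}) and (\ref{gamma}), uniformly in the regime (\ref{regime}). For spherical horizons the remainder is $O(1/S_0)$.

We add three remarks.

\noindent 1. In the spherical case the order $1/S_0$ cannot be improved. For large $C_0$, Eqn. (\ref{gap}) places every many-particle energy up to $L$ within $\frac12$ of an even integer. So $\Omega$ is constant on intervals of unit length, across which $S_0$ increases by about $\pi^2/(3S_0)$. The corrections beyond the constant are therefore not exponentially small.

\noindent 2. The constant trial function shows that $\int(V-\lambda_0)\,dA\ge0$, with equality only when $V$ is constant. Hence $\gamma\le-\frac32+\frac\chi6\le-\frac76$ for every horizon. A homogeneous orientable horizon of genus $g$, such as that of a topological anti-de Sitter black hole, has $\gamma=-\frac76-\frac g3$. For the torus this is $-\frac32$.

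\noindent 3. In ordinary units $S_0=\sqrt{\pi A\mathcal E/6}$. If $\mathcal E/A$ is fixed, then $S_0$ is proportional to $A$, with a coefficient that does not depend on the shape of the horizon or on $\mu$. The single choice $\mathcal E/A=3/8\pi$ in Planck units gives $S_0=A/4$ for all black holes. This replaces the matching of $z$ to $M$ in \cite{gupta}. The values of $\gamma$ and $C_\Sigma$ do not depend on it.

\section{Schwarzschild and Kerr Black Holes}

In this section $U=0$, so that $V=\frac23K$.

\noindent (i) {\it Schwarzschild.}

Our units are $2M=1$. The unit sphere has $a_0=-\frac23$ and $\zeta'(0)=4\zeta_R'(-1)-\frac12$, where $\zeta_R$ is the Riemann zeta function \cite{vardi}. Thus
\begin{equation}\label{schw}
\ln\Omega=S_0-\frac76\ln S_0+4\zeta_R'(-1)-\frac12+\frac23\ln\frac{\pi^2}3-\frac12\ln2\pi+O\Big(\frac1{S_0}\Big).
\end{equation}

The area law (\ref{area}) can be checked independently here. The zero energy solutions are the Legendre functions $P_\ell(2r-1)$ and $Q_\ell(2r-1)$. Near the horizon $P_\ell\to1$ and $Q_\ell=-\ln(\rho/2)-\sum_{k=1}^\ell k^{-1}+o(1)$. The solution obeying (\ref{bc}) is $Q_\ell+c_\ell P_\ell$, with
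\[
c_\ell=\sum_{k=1}^\ell\frac1k-\gamma_E-\ln\mu .
\]
The ratio $Q_\ell/P_\ell$ decreases from $\infty$ to 0. By Sturm's theorem, the partial wave has one negative eigenvalue if $c_\ell<0$ and none otherwise. The largest such $\ell$ is $\mu+O(1)$, which gives $\mu^2+O(\mu)$ states.

Ref. \cite{gupta} uses the coordinate $x=r-1$ and the measure $dx$ in place of the covariant measure. We now show that this does not affect (\ref{schw}). Put $\Delta=r(r-1)$ and $\phi=\psi\,Y_{\ell m}/\sqrt\Delta$. The static radial operator on $L^2(dx)$ is then exactly
\begin{equation}\label{src}
-\frac{d^2}{dx^2}-\frac1{4x^2}+\frac s\Delta-\frac1{4r^2},\qquad s=\ell(\ell+1)+\frac12 .
\end{equation}
Let $H'$ be the extension of the first two terms whose bound state $g$ has energy $-\nu^2$, and define (\ref{src}) as a sum of forms. We have
\begin{equation}\label{coul}
0\le\Delta^{-1}\le x^{-1}\le C\nu^{-1}(H'+2\nu^2).
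\end{equation}
By scaling it suffices to check this for $\nu=1$. It then follows from (\ref{qmu}): the integral $\int_0^1dx/(xK_0^2)$ is finite, so $f/G$ is bounded on $(0,1)$ by the form norm, and $K_0^2$ is integrable. Also,
\[
\sigma\equiv\ip{g}{\Delta^{-1}g}=\tfrac12\pi^2\nu+O(1).
\]

Write $\psi=\kappa g+\psi_\perp$ with $\psi_\perp$ orthogonal to $g$, and let $p=\ip{\psi_\perp}{(H'+\nu^2)\psi_\perp}\ge\nu^2\|\psi_\perp\|^2$. For $0<\epsilon'<1$, the Cauchy-Schwarz inequality and (\ref{coul}) give
\[
\ip{\psi}{\Delta^{-1}\psi}\ge(1-\epsilon')\sigma|\kappa|^2-\frac{2Cp}{\epsilon'\nu}.
\]
Choosing $\epsilon'=4Cs/\nu$, we obtain
\[
\ip{\psi}{(H'+\nu^2+s\Delta^{-1})\psi}\ge(1-\epsilon')s\sigma|\kappa|^2+\tfrac12\nu^2\|\psi_\perp\|^2 .
\]
The trial function $g$ supplies the matching upper bound. For $s\le c\nu$, the lowest eigenvalue of (\ref{src}) is therefore $-\nu^2+s\sigma+O(s^2)$. The rest of its spectrum lies above $-\frac14$.

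Measured in units of $\sigma$, the excitation energies are thus $\ell(\ell+1)\big(1+O(\ell^2/\nu)\big)$. Suppose that $\nu\ge C_0L^2$ and $Q\ge C_0L$. The relative error is then $O(1/L)$ for $\ell(\ell+1)\le4L$. Higher partial waves lie above $L$, because (\ref{src}) increases with $\ell$. Hence (\ref{sandwich}) holds, and with it (\ref{schw}). The value $\nu=e^{4\pi M^2}$ adopted in \cite{gupta}, in Planck units, meets this condition for large $M$ and $L\propto M^4$.

\noindent (ii) {\it Kerr.}

Our units are $r_+^2+a^2=1$. Put $\alpha=a^2/r_+^2<1$, $v=\cos\vartheta$ and $\Lambda=1+\alpha v^2$. The horizon metric and its curvature are
\[
h=\frac{dv^2}{\mathcal F}+\mathcal F\,d\varphi^2,\qquad
\mathcal F=\frac{(1+\alpha)(1-v^2)}{\Lambda},\qquad
K=\frac{(1+\alpha)^2(1-3\alpha v^2)}{\Lambda^3}.
\]
By the Gauss-Bonnet theorem $V$ has mean value $\frac23$, and so $\gamma=\lambda_0-\frac{11}6$. A direct calculation gives
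\begin{equation}
\frac{D\sqrt\Lambda}{\sqrt\Lambda}=\frac{(1+\alpha)(2-\alpha+3\alpha v^2)}{3\Lambda^3}.
\end{equation}
For $\alpha<1$ this does not increase with $v^2$. Its minimum is therefore the value at the poles, $2/(3(1+\alpha))=r_+/(3M)$. Pairing $D\sqrt\Lambda$ with the positive ground state of $D$ shows that $\lambda_0$ is at least this minimum. For $a\ne0$ the potential is not constant, and Remark 2 of Section 6 gives a strict upper bound. Thus, for $0<|a|<M$,
\begin{equation}
-\frac32<-\frac{11}6+\frac{r_+}{3M}\le\gamma<-\frac76 .
\end{equation}

\section{Conclusion}

We have turned the scalar probe picture of \cite{bgs,gs,gupta} into a count of states that applies to every non-extremal Killing horizon in four dimensions. The near-horizon operator binds a single radial state, and the angular modes turn that state into a band whose size is proportional to the area. The spectrum of this band is that of the horizon operator (\ref{D}). Because the horizon is two-dimensional, its mean level density is constant, as for a chiral boson. This is the origin of the Cardy formula with $c=1$. On a spherical horizon the correspondence becomes an exact Virasoro representation as $\mu\to\infty$.

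The logarithmic coefficient is determined by the geometry of the horizon through (\ref{gamma}). For Schwarzschild the count gives $-\frac76$, with either choice of inner product, and the next correction is of order $1/S_0$. Rotation lowers the coefficient, but no Kerr black hole reaches $-\frac32$.

These statements concern the bound states of the probe, counted up to a given energy. Their identification with black hole microstates remains a physical hypothesis, as does the energy density that yields the factor $\frac14$. Logarithmic coefficients depend on what is counted. Ours should not be identified with the coefficient for the density at fixed level in a modular invariant theory \cite{log}, or with the one-loop coefficient of Euclidean gravity \cite{sen}. For non-spherical horizons we have used only the covariant inner product. It would be interesting to find a dynamical principle that fixes $\mathcal E/A$, and to treat extremal horizons, where the operator (\ref{H}) no longer governs the static modes.

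\end{document}
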